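\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Diffusions killed at a rough moving boundary]{The derivative of a one
dimensional diffusion semigroup killed at a rough moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisan and Kohatsu-Higa expressed the derivative of a diffusion semigroup with
$C_b^2$ coefficients, killed at a fixed level, as a weighted expectation of the
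reflected diffusion. We prove this representation, and a Bismut-Elworthy-Li
formula up to the boundary, for a bounded measurable drift, a Lipschitz
diffusion coefficient and a moving boundary which is H\"older continuous of
order greater than $3/4$. The weight is unique, and the exponent is optimal: for
some $3/4$-H\"older boundaries no weight exists. For Brownian motion and a
boundary of H\"older order greater than $1/2$, a weight of class $L\log L$
exists if and only if the boundary belongs to $H^{3/4}_{\rm loc}$.
\end{abstract}
\maketitle

\section{Introduction and motivation}

Let $L:\R\to\R$ be continuous. For $s\in\R$ and $x\ge L_s$, consider the
diffusion
\[
dX_t=b(t,X_t)dt+\sigma(X_t)dW_t,\qquad X_s=x,
\]
the time $\tau:=\inf\{t\ge s:X_t\le L_t\}$ and the killed transition operators
\[
P_{s,t}f(x):=\E\big[f(X_t)1_{(\tau>t)}\big].
\]
The associated reflected diffusion is the solution of
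\begin{equation}\label{eq:Y}
Y_t=x+\int_s^tb(r,Y_r)dr+\int_s^t\sigma(Y_r)dW_r+B_t\ \ge L_t ,
\end{equation}
where $B$ is continuous and non-decreasing, $B_s=0$, and $dB$ is carried by
$\{r:Y_r=L_r\}$.

Suppose that $L$ is constant, that $b,\sigma\in C^2_b$ do not depend on time and
that $\inf\sigma>0$. Crisan and Kohatsu-Higa \cite{CK1} proved that, for
$f\in C^1_b$ vanishing at the boundary,
\begin{equation}\label{eq:main}
\partial_xP_{s,t}f(x)=\E\big[f'(Y_t)\Psi_{s,t}\big],
\end{equation}
with the weight
\begin{equation}\label{eq:CK}
\Psi_{s,t}=\exp\Big(\int_s^t\Big(b'-\frac{(\sigma')^2}{2}\Big)(Y_r)dr
+\int_s^t\sigma'(Y_r)dW_r+\frac{2b(L)}{\sigma^2(L)}B_t\Big).
\end{equation}
The weight stands in for the derivative of a stochastic flow. In particular it
obeys the chain rule $\Psi_{s,t}=\Psi_{s,r}\Psi_{r,t}$. The introduction of
\cite{CK1} names moving boundaries, H\"older boundaries and the uniqueness of
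$\Psi$ as subjects for further study. In this article we determine how rough a
moving boundary can be if \eqref{eq:main} is to hold. Our standing assumption is
the following.

\medskip\noindent\textbf{(H)} \emph{The drift $b:\R^2\to\R$ is bounded and
Borel. The coefficient $\sigma:\R\to\R$ is bounded and Lipschitz, with
$\inf\sigma>0$. The boundary $L$ is locally H\"older continuous of order
$\alpha\in(1/2,1)$.}\medskip

We obtain three results.
\begin{itemize}
\item If $\alpha>3/4$, then \eqref{eq:main} holds for all $x\ge L_s$ and all
Lipschitz $f$ with $f(L_t)=0$, with an explicit weight that has moments of all
orders (Theorem \ref{th:main}). For Brownian motion the weight is
\begin{equation}\label{eq:hell}
\Psi_{s,t}=\exp\Big(-2\lim\sum_i
\frac{(L_{t_{i+1}}-L_{t_i})(B_{t_{i+1}}-B_{t_i})}{t_{i+1}-t_i}\Big),
\end{equation}
where the limit is in probability, along any partitions of $[s,t]$ with mesh
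tending to zero. The Bismut-Elworthy-Li (BEL) formula of \cite{CK1} extends to
the same setting (Theorem \ref{th:BEL}).
\item There is at most one integrable weight which satisfies \eqref{eq:main} and
the chain rule (Theorem \ref{th:nec}). For the $3/4$-H\"older boundary
$L_t=\sum_{k\ge0}2^{-3k/4}\cos(2^kt)$ there is none, whatever the coefficients.
If $L$ is a fractional Brownian path of Hurst index $\mathsf H>1/2$, a weight
exists if and only if $\mathsf H>3/4$ (Corollary \ref{cor:ex}).
\item For Brownian motion the critical regularity can be identified exactly. A
weight with $\E[\Psi\log^+\Psi]<\infty$ exists if and only if $L$ belongs to the
Sobolev space $H^{3/4}_{\rm loc}$ (Theorem \ref{th:sob}).
\end{itemize}
For Brownian motion $P_{s,t}f$ is smooth away from the boundary for every
continuous $L$. The failure at $3/4$ is therefore not a failure of
differentiability. We will see that it is a loss of absolute continuity between
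the reflected processes run forwards and backwards in time.

Let us describe the closest earlier work. The sequel \cite{CK2} extends
\eqref{eq:main} to a fixed half-space, again with $C^2_b$ coefficients. It also
announces results on a different derivative, taken with respect to a possibly
H\"older perturbation of the domain. Our results are one dimensional and do not
contain those of \cite{CK2}. Other BEL formulas for killed diffusions in fixed
domains are given in \cite{FKL} and \cite{WZ}. The reflected semigroup with a
discontinuous drift is treated in \cite{NZ}, and interior regularity for very
general time-homogeneous coefficients in \cite{Ru}. For moving boundaries of
class $C^2$, Liang and Borovkov \cite{LB} give a probabilistic expression for
the boundary derivative of the survival probability. They use a Doob transform
by the space derivative of the solution, and so do we. Reflected Brownian motion
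in moving domains is studied in \cite{BCS}, and first passage densities for
$\alpha>1/2$ in \cite{Le}. We have not found the threshold $3/4$ for this
problem in the literature.

Instead of the Euler scheme used in \cite{CK1}, we smooth the data and prove
estimates which survive in the limit. Several tools are borrowed. The duality
between killing and reflection is due to Siegmund \cite{Si}; see
\cite{STW,BCS} for moving barriers. Lemma \ref{lem:dens} uses classical heat
potentials \cite{Ca}. Lemma \ref{lem:KV} is a version of the inequalities of
Kipnis-Varadhan \cite{KV} and Lyons-Zheng \cite{LZ}, and the functional which it
controls is related to integration against local time \cite{Ei}. The link
between entropy and the drift of a time reversal comes from F\"ollmer \cite{Fo}.
Lemma \ref{lem:trace} localizes the parabolic trace theorem \cite{LM} to
sawtooth regions of the kind used in \cite{St}.

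\section{A simple case and a heuristic argument}

Let $b=0$, $\sigma=1$, and let $L$ be smooth. Throughout, a dot denotes a time
derivative and a prime a space derivative. The function $u(r,y)=P_{r,t}f(y)$
solves $\dot u+\frac12u''=0$ and vanishes along the boundary. Differentiating
$u(r,L_r)=0$, we find that $v=u'$ satisfies the Robin condition $v'=2\dot Lv$.
The corresponding Feynman-Kac weight is $\exp(-2\int_s^t\dot L_rdB_r)$, in
agreement with \eqref{eq:hell}. This way of treating the boundary condition of a
gradient is familiar from the heat equation for differential forms \cite{Ai}.

When $L$ is rough, the integral pairs the distribution $\dot L$ with the
singular measure $dB$, and pathwise integration does not apply. One expects
$\E[dB_r\,dB_{r'}]$ to behave like $|r-r'|^{-1/2}dr\,dr'$. The second moment of
the integral should then be comparable to
\[
\iint\frac{\dot L_r\dot L_{r'}}{|r-r'|^{1/2}}dr\,dr'
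=c\int|\xi|^{3/2}|\widehat L(\xi)|^2d\xi ,
\]
which suggests the exponent $3/4$. This is only a heuristic, because the law of
$B$ itself depends on $L$ in a rough way. It is not used below.

\section{Notation, reductions and the formula for smooth data}\label{sec:not}

Let $\mu(x):=\int_0^xdz/\sigma(z)$. This map is bi-Lipschitz and has a Lipschitz
derivative. By the It\^o-Tanaka formula, $\mu(X)$ and $\tilde Y:=\mu(Y)$ have
unit diffusion coefficient. Their drift, boundary and regulator are
\begin{equation}\label{eq:lamp}
\tilde b(r,\mu(y))=\frac{b(r,y)}{\sigma(y)}-\frac{\sigma'(y)}2,\qquad
\tilde L=\mu(L),\qquad d\tilde B_r=\frac{dB_r}{\sigma(L_r)} .
\end{equation}
These data satisfy (H) with the same $\alpha$. By the chain rule,
$\tilde\Psi_{s,t}$ satisfies \eqref{eq:main} for the transformed problem if and
only if $\sigma(Y_t)\sigma(Y_s)^{-1}\tilde\Psi_{s,t}$ does so for the original
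one. \emph{We therefore take $\sigma=1$ in Sections
\ref{sec:not}--\ref{sec:conv} and in all proofs.}

All statements are local in time. We work with $0\le s<t\le T$ and cut $L$ off
outside a neighbourhood of $[0,T]$, so that it has compact support and H\"older
seminorm $[L]_\alpha\le K$. The constants $c,C>0$ depend only on $K$, $T$,
$\|b\|_\infty$ and the H\"older exponents, unless we say otherwise.

\medskip\noindent\textbf{Notation.} We write $\PP_{s,x}$ for the law of $Y$ when
$b=0$. In that case
\begin{equation}\label{eq:sk}
Y_t=x+W_t-W_s+B_t,\qquad B_t=\max_{s\le r\le t}(L_r-x-W_r+W_s)^+ .
\end{equation}
By Girsanov's theorem, \eqref{eq:Y} has a unique solution in law. Its law
$\PP^b_{s,x}$ has the density
\[
\K_{s,t}:=\exp\Big(\int_s^tb(r,Y_r)dW_r-\frac12\int_s^tb^2(r,Y_r)dr\Big)
\]
with respect to $\PP_{s,x}$, and its driving Brownian motion is
$W^b:=W-\int b(r,Y_r)dr$. We denote by $\widehat\PP^b_{t,y}$ the law of the
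backward reflected process
\begin{equation}\label{eq:back}
\widehat Y_r=y-\int_r^tb(r',\widehat Y_{r'})dr'-(W_t-W_r)+\widehat B_r\ge L_r,
\qquad r\le t .
\end{equation}
Here $\widehat B$ is continuous and non-increasing, $\widehat B_t=0$, and
$d\widehat B$ is carried by $\{\widehat Y=L\}$. This is \eqref{eq:Y} with time
reversed and drift $-b$, so every estimate for the forward process has a
backward version. The coordinate process is called $Y$ under all these laws, and
we omit the superscript when $b=0$. Starting from Lebesgue measure gives the
$\sigma$-finite measures
\[
\PP^b_s:=\int_{L_s}^\infty\PP^b_{s,x}dx,\qquad
\widehat\PP^b_t:=\int_{L_t}^\infty\widehat\PP^b_{t,y}dy .
\]

We set $D:=\{(r,y):y>L_r\}$, $\theta:=t-s$ and
$g_\lambda(y):=(2\pi\lambda)^{-1/2}e^{-y^2/2\lambda}$. The symbol $\iint$ stands
for $\int_s^t\int_{L_r}^\infty dy\,dr$. A sequence of functions converges
\emph{boundedly} if it is uniformly bounded and converges almost everywhere. We
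put
\[
\|h\|_{3/4}^2:=\int(1+\xi^2)^{3/4}|\widehat h(\xi)|^2d\xi,\qquad
\N(L,E):=\int_E\int_E\frac{|L_r-L_{r'}|^2}{|r-r'|^{5/2}}dr\,dr' .
\]
Recall that $L\in H^{3/4}_{\rm loc}$ if and only if every point has a
neighbourhood $I$ with $\N(L,I)<\infty$. Finally, for $G\in C_b^\infty(\R^2)$
and for $h$ continuous and piecewise $C^1$, define
\begin{equation}\label{eq:IJ}
\I_{s,t}(G):=\int_s^tG'(r,Y_r)dr+2\int_s^tG(r,Y_r)dB_r,\qquad
\J_{s,t}(h):=\int_s^t\dot h_rdB_r .
\end{equation}

We call $L$ \emph{smooth} if $L\in C^\infty_c(\R)$. Subtracting $L$ then gives a
problem on a fixed half-line with a smooth drift, and we may use two classical
facts (see \cite[Chapter IV]{LSU}, \cite[Chapter VI]{GM} and \cite{BCS}).
\begin{itemize}
\item[(S1)] For $b\in C^\infty_b$, the backward Dirichlet and Neumann problems
for $\partial_r+\frac12\partial_y^2+b\partial_y$ in $D\cap\{0\le r\le t\}$ have
solutions which are $C_b^\infty$ up to the boundary, provided that the data are
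$C_b^\infty$ and vanish near $(t,L_t)$.
\item[(S2)] Under $\PP_{s,x}$, $Y_t$ has a density $p(t,y)=p(s,x;t,y)$ which is
smooth and positive on $\{t>s,\ y\ge L_t\}$. The density and its derivatives
obey Gaussian upper bounds, with constants depending on $L$. It solves
$\dot p=\frac12p''$, with $p'+2\dot Lp=0$ on the boundary. Moreover
$\E_{s,x}[dB_t]=q(t)dt$, where $q(t):=\frac12p(t,L_t)$.
\end{itemize}
We write $\bar p$ and $\bar q$ for the corresponding functions under $\PP_s$.

\begin{proposition}\label{prop:smooth}
Let $L$ be smooth, $b\in C_b^\infty$, $f'\in C_c^\infty((L_t,\infty))$ and
$f(L_t)=0$. Then, for $x\ge L_s$,
\[
\partial_xP_{s,t}f(x)=\E^b_{s,x}[f'(Y_t)\Psi_{s,t}],\qquad
\Psi_{s,t}:=\exp\big(\I_{s,t}(b)-2\J_{s,t}(L)\big).
\]
\end{proposition}

\begin{proof}
By (S1) and It\^o's formula, $u(r,y):=P_{r,t}f(y)$ is the $C_b^\infty$ solution
of the Dirichlet problem. Hence $v=u'$ solves
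$\dot v+\frac12v''+bv'+b'v=0$. On the boundary $\dot u+\dot Lv=0$, that is,
$v'=2(\dot L-b)v$. It\^o's formula now gives
$d(v(r,Y_r)\Psi_{s,r})=\Psi_{s,r}v'(r,Y_r)dW^b_r$. This is a true martingale
because $B_t$ has Gaussian tails.
\end{proof}

\section{Preparatory lemmas}

In this section $L$ is smooth and $b=0$. What matters is that the constants do
not involve derivatives of $L$. The first two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:dens}
Let $x\ge L_s$ and $d:=y-L_t>0$. Then
\begin{gather}
g_\theta(y-x)-C\theta^{\alpha-1}\le p(t,y)\le C\theta^{-1/2},\label{eq:p1}\\
p(t,y)\le g_\theta(y-x)+Cd^{-2},\label{eq:p2}\\
|p'(t,y)|\le|g_\theta'(y-x)|+C\theta^{-\alpha}d^{2\alpha-2}e^{-cd^2/\theta},
\label{eq:p3}\\
C^{-1}\le\bar p(t,y)\le C,\qquad
|\bar p(t,y)-1|\le C\theta^{\alpha-1/2}e^{-cd^2/\theta}.\label{eq:p4}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:KV}
For $G\in C_b^\infty$ and $R>0$,
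\begin{align*}
\E_{s,x}|\I_{s,t}(G)|&\le2\Big(\iint G^2p\Big)^{1/2}+\iint|Gp'|,\\
\int_{L_s}^{L_s+R}\E_{s,x}|\I_{s,t}(G)|dx
&\le2\Big(R\iint G^2\bar p\Big)^{1/2}+\iint|G\bar p'| .
\end{align*}
\end{lemma}

The next lemma expresses $\J$ through $\I$, one frequency band at a time. Fix a
smooth probability density $\eta$ supported in $[-1,1]$. For a bounded
continuous $h$, let $h^{(k)}$ be its convolution with $4^k\eta(4^k\cdot)$, and
set
\[
h_0:=h^{(0)},\qquad h_k:=h^{(k)}-h^{(k-1)}\ \ (k\ge1),\qquad
a_k:=|\dot h_k|+4^k|h_k| .
\]

\begin{lemma}\label{lem:ext}
There are $F_k,G_k\in C_b^\infty(\R^2)$, supported in
$\{|y-L_r|\le C2^{-k}\}$, such that $|G_k|+|F_k''|\le Ca_k(r)$,
$|F_k'|\le C2^k|h_k(r)|$ and
\begin{equation}\label{eq:ext}
2\J_{s,t}(h_k)=\I_{s,t}(G_k)+\int_s^tF_k''(r,Y_r)dW_r-F_k'(t,Y_t)+F_k'(s,Y_s).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-K-1,K+1]$, and define
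\[
F_k(r,y):=h_k(r)\chi\big(2^k(y-L^{(k)}_r)\big),\qquad
G_k:=\dot F_k+\tfrac12F_k'' .
\]
Since $\alpha>1/2$, we have $|L-L^{(k)}|\le K2^{-k}$ and
$|\dot L^{(k)}|\le C2^k$. This gives the supports and the bounds. It also shows
that $F_k(r,y)=h_k(r)$ near the boundary, so that $G_k=\dot h_k$ and $F_k''=0$
there. Thus $\I_{s,t}(G_k)=\int_s^tG_k'(r,Y_r)dr+2\J_{s,t}(h_k)$, while It\^o's
formula reads $dF_k'(r,Y_r)=G_k'dr+F_k''dW_r$.
\end{proof}

\begin{proposition}\label{prop:est}
\emph{(A)} Let $\alpha,\gamma\in(3/4,1)$. For $G$ and $h$ as in \eqref{eq:IJ},
\begin{gather}
\E_{s,x}|\I_{s,t}(G)|\le C\min\Big\{\theta^{1/2}\|G\|_\infty,\
\Big(\int_s^t\|G(r,\cdot)\|_{L^2}^5dr\Big)^{1/5}\Big\},\label{eq:eI}\\
\E_{s,x}|\J_{s,t}(h)|\le C[h]_\gamma\,\theta^{\gamma-1/2}.\label{eq:eJ}
\end{gather}
\emph{(B)} Let $\alpha>1/2$ and $\|L\|_{3/4}\le K$. For $h\in C_c^\infty(\R)$,
\begin{equation}\label{eq:eS}
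\iint(\bar p')^2\le C,\qquad
\int_{L_s}^{L_s+R}\E_{s,x}|\J_{s,t}(h)|dx\le C(1+\sqrt R)\|h\|_{3/4}.
\end{equation}
\end{proposition}

\begin{proof}
(A) By \eqref{eq:p3}, $\|p'(r,\cdot)\|_{L^1}\le C(r-s)^{-1/2}$. Because
$\alpha>3/4$, the function $d^{2\alpha-2}$ is square integrable at $0$, and so
$\|p'(r,\cdot)\|_{L^2}\le C(r-s)^{-3/4}$. Together with \eqref{eq:p1}, Lemma
\ref{lem:KV} gives the first bound in \eqref{eq:eI}, as well as
\begin{equation}\label{eq:eI2}
\E_{s,x}|\I_{s,t}(G)|\le
C\Big(\int_s^t\frac{\|G(r,\cdot)\|_{L^2}^2}{(r-s)^{1/2}}dr\Big)^{1/2}
+C\int_s^t\frac{\|G(r,\cdot)\|_{L^2}}{(r-s)^{3/4}}dr .
\end{equation}
The second bound follows by H\"older's inequality.

For \eqref{eq:eJ}, extend $h$ by constants outside $[s,t]$ and assume
$[h]_\gamma=1$. Let $j\ge0$ be the least integer with $4^{-j}\le\theta$. Then
$|\dot h^{(j)}|\le C\theta^{\gamma-1}$ and $\E_{s,x}B_t\le C\theta^{1/2}$, so
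$\E_{s,x}|\J_{s,t}(h^{(j)})|\le C\theta^{\gamma-1/2}$. For $k>j$ we have
$a_k\le C4^{k(1-\gamma)}$. Hence
\[
\|G_k(r,\cdot)\|_{L^2}+\|F_k''(r,\cdot)\|_{L^2}\le C2^{k(3/2-2\gamma)},\qquad
|F_k'|\le C2^{k(1-2\gamma)} .
\]
By \eqref{eq:ext}, \eqref{eq:eI2} and the It\^o isometry,
\[
\E_{s,x}|\J_{s,t}(h_k)|\le C\theta^{1/4}2^{k(3/2-2\gamma)}+C2^{k(1-2\gamma)} .
\]
The sum over $k>j$ is at most $C\theta^{\gamma-1/2}$. Since $dB$ has no atoms,
$\J_{s,t}(h^{(k)})\to\J_{s,t}(h)$, and \eqref{eq:eJ} follows.

(B) For $k\ge1$ we have
$(|\xi|+4^k)|\widehat{h_k}(\xi)|\le C\min(|\xi|,4^k)|\widehat h(\xi)|$. Also
$\sum_k2^{-k}\min(|\xi|,4^k)^2\le C|\xi|^{3/2}$. Plancherel's theorem therefore
gives
\[
\sum_{k\ge0}2^{-k}\|a_k\|_{L^2}^2\le C\|h\|_{3/4}^2,\qquad
\|h_k\|_\infty^2\le2\|h_k\|_{L^2}\|\dot h_k\|_{L^2}\le C2^{-k}\|h\|^2_{3/4}.
\]
Put $F=\sum_{k\le m}F_k$ and $G=\sum_{k\le m}G_k$. By Lemma \ref{lem:ext},
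\[
\int\big(G^2+(F'')^2\big)dy\le C\sum_{j,k}2^{-\max(j,k)}a_ja_k
\le C\sum_k2^{-k}a_k^2 .
\]
Thus, uniformly in $m$,
\begin{equation}\label{eq:FG}
\|G\|_{L^2(\R^2)}+\|F''\|_{L^2(\R^2)}+\sup_r\|F'(r,\cdot)\|_{L^1}
\le C\|h\|_{3/4}.
\end{equation}

Let $\varphi(z)=z\log z-z+1$. From (S2) and an integration by parts,
\[
\frac d{dr}\int_{L_r}^\infty\varphi(\bar p)dy
=\dot L_r\big(\bar p(r,L_r)-1\big)
-\frac12\int_{L_r}^\infty\frac{(\bar p')^2}{\bar p}dy .
\]
By \eqref{eq:p4}, $\int\varphi(\bar p)dy\to0$ as $r\downarrow s$. Since
$\varphi\ge0$, the quantity $A^2:=\iint(\bar p')^2$ is finite and
\begin{equation}\label{eq:ent}
A^2\le C\big(1+|\E_s\J_{s,t}(L)|\big).
\end{equation}
Another integration by parts gives $\E_s\I_{s,t}(G)=-\iint G\bar p'$. Sum
\eqref{eq:ext} over $k\le m$, take $\E_{s,x}$, integrate in $x$ and let
$m\to\infty$. By \eqref{eq:FG} and \eqref{eq:p4}, we get
$|\E_s\J_{s,t}(h)|\le C(1+A)\|h\|_{3/4}$. With $h=L$, \eqref{eq:ent} becomes
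$A^2\le C(1+A)$. This proves the first bound in \eqref{eq:eS}. The second
follows from the first, the summed identity \eqref{eq:ext}, \eqref{eq:FG} and
the second inequality of Lemma \ref{lem:KV}.
\end{proof}

\section{Convergence of the processes $(Y^n,B^n,\K^n,\Psi^n)$}\label{sec:conv}

We return to data which satisfy (H). Let $L^n:=L^{(n)}$. Then
$[L^n]_\alpha\le K$, and $L^n\to L$ in $C^\gamma$ for every $\gamma<\alpha$. Let
$b^n\in C_b^\infty$ converge boundedly to $b$. Fix a sequence $z_n\to z$ in
$[0,\infty)$, and put $x_n:=L^n_s+z_n$ and $x:=L_s+z$. We define $(Y^n,B^n)$ by
\eqref{eq:sk} with the data $(L^n,x_n)$ and a single Brownian motion $W$. The
superscript $n$ marks all objects built from $(L^n,b^n,x_n)$, and $n=\infty$
refers to $(L,b,x)$. By \eqref{eq:sk}, $(Y^n,B^n)\to(Y,B)$ uniformly.

\begin{lemma}\label{lem:conv}
\emph{(i)} For the boundary $L$, the densities $p(t,\cdot)$ and
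$\bar p(t,\cdot)$ exist and satisfy \eqref{eq:p1} and $C^{-1}\le\bar p\le C$
almost everywhere. Moreover $C^{-1}dt\le\E_s[dB_t]\le C\,dt$.

\emph{(ii)} If $\phi_n\to\phi$ boundedly, then $\phi_n(Y^n_t)\to\phi(Y_t)$ in
probability. Also $\K^n_{s,t}\to\K_{s,t}$ in $L^k$ for every $k<\infty$.

\emph{(iii)} For the Brownian motions $x_n+W-W_s$, we have
$1_{(\tau^n>t)}\to1_{(\tau>t)}$ almost surely. If $f_n\to f$ pointwise and the
$f_n$ are uniformly Lipschitz, then $P^n_{s,t}f_n(x_n)\to P_{s,t}f(x)$.
\end{lemma}

\begin{proof}
(i) Test the bounds of Lemma \ref{lem:dens} against continuous functions with
compact support and let $n\to\infty$. Under $\PP_s$, dominated convergence
applies because, by \eqref{eq:sk}, only starting points with
$z\le C'+\max_r|W_r-W_s|$ contribute, for a suitable $C'$.

(ii) The variables $Y^n_t$, $n\le\infty$, are tight and have uniformly bounded
densities. We may therefore replace $\phi_n$ and $\phi$ by a continuous function
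which is close to $\phi$ in $L^1_{\rm loc}$, and the first claim follows. It
implies that $b^n(r,Y^n_r)\to b(r,Y_r)$ in $L^2(dr\,d\PP)$. Since the
$\K^n_{s,t}$ are bounded in every $L^k$, this gives the second claim.

(iii) We have $\{\tau>t\}=\{x>\max_{s\le r\le t}(L_r-W_r+W_s)\}$. The maximum is
the position at time $s$ of the driftless backward process started at
$(t,L_t)$. By (i) it has a density, so the indicators converge. The Girsanov
densities of the unreflected processes converge as in (ii).
\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
Let $f$ be Lipschitz with $f(L_t)=0$. Then, for $x\ge L_s$,
\begin{equation}\label{eq:dual}
P_{s,t}f(x)=\int_{L_t}^\infty f'(y)\,\widehat\PP^b_{t,y}(Y_s<x)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem it is enough to show that $\{\tau>t,X_t>y\}$ has probability
$\widehat\PP^b_{t,y}(Y_s<x)$. Let first $b\in C_b^\infty$, and drive $X$ and
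\eqref{eq:back} by the same $W$. The difference $\Delta=X-\widehat Y$ satisfies
$d\Delta_r=\beta_r\Delta_rdr-d\widehat B_r$ with $\beta$ bounded. Hence
$\Delta_r\exp(-\int_s^r\beta)$ is non-decreasing, and it increases only when
$\widehat Y=L$.

If $\Delta_s>0$, then $\Delta>0$ on $[s,t]$, so $\tau>t$ and $X_t>y$.
Conversely, suppose that $\tau>t$ and $X_t>y$. Let $r$ be the first time in
$[s,t]$ at which $\widehat Y=L$, or $r=t$ if there is none. Then $\Delta_r>0$,
and therefore $\Delta_s>0$.

For general $b$, use the drifts $b^n$. As in Lemma \ref{lem:conv}(ii), the
Girsanov densities of both processes converge in $L^1$.
\end{proof}

\begin{theorem}\label{th:conv}
Assume either \emph{(A)} $\alpha>3/4$, or \emph{(B)} $b=b^n=0$,
$\|L\|_{3/4}<\infty$ and $z>0$. Then the limits in probability
\begin{equation}\label{eq:def}
\I_{s,t}(b):=\lim_m\I_{s,t}(b^m),\qquad\J_{s,t}(L):=\lim_m\J_{s,t}(L^m)
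\end{equation}
exist, and $\Psi^n_{s,t}\to\Psi_{s,t}:=\exp(\I_{s,t}(b)-2\J_{s,t}(L))$ in $L^1$.

In case \emph{(A)} the convergence holds in every $L^k$, and the moments are
bounded uniformly in $(n,s,t,x)$. Furthermore $\I_{s,t}(b)$ does not depend on
the sequence $(b^m)$, and $\J_{s,t}(L)$ is the limit of the sums in
\eqref{eq:hell}. In case \emph{(B)},
$\E_{s,x}[\Psi_{s,t}\log^+\Psi_{s,t}]<\infty$.
\end{theorem}

\begin{proof}
\emph{Convergence in probability.} The measures $dB^n$ converge weakly to the
atomless measure $dB$. Hence $\I^n_{s,t}(G)\to\I_{s,t}(G)$ and
$\J^n_{s,t}(h)\to\J_{s,t}(h)$ for fixed $G$ and $h$ as in \eqref{eq:IJ}. By
Fatou's lemma, the bounds on $\I$ and $\J$ in Proposition \ref{prop:est} hold
for $n=\infty$ too. We claim that $\I^n_{s,t}(b^m)$ and $\J^n_{s,t}(L^m)$ are
Cauchy in probability as $m\to\infty$, uniformly in $n\le\infty$.

In case (A), for $\J$ we use \eqref{eq:eJ} with $3/4<\gamma<\alpha$. For $\I$,
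note that $\sup_{n,r}|Y^n_r|$ is finite. Outside an event of small probability
we may thus multiply the $b^m$ by a fixed cut-off function of $y$, and the
second bound in \eqref{eq:eI} applies.

In case (B) we may assume that $z_n\ge z/2$. For small $\delta$, outside an
event of small probability, no $Y^n$ meets its boundary before time $s+\delta$.
The variables $Y^n_{s+\delta}$ are tight and have uniformly bounded densities.
The claim follows from the Markov property, from \eqref{eq:eS} on
$[s+\delta,t]$ and from $\|L^m-L\|_{3/4}\to0$.

The claim gives \eqref{eq:def} and, along the diagonal $m=n$,
$\Psi^n_{s,t}\to\Psi_{s,t}$ in probability. Interlacing two sequences shows that
$\I_{s,t}(b)$ does not depend on $(b^m)$. The sum in \eqref{eq:hell} equals
$\J_{s,t}(L^\pi)$, where $L^\pi$ is the piecewise linear interpolation of $L$.
Since $L^\pi\to L$ in $C^\gamma([s,t])$, these sums converge to $\J_{s,t}(L)$ in
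case (A), by \eqref{eq:eJ}.

\emph{Uniform integrability in case (A).} We use the John-Nirenberg inequality
\cite[Theorem 2.1]{Ka}: if $M$ is a continuous martingale on $[s,t]$ and
$\E[|M_t-M_S|\,|\mathcal F_S]\le\beta<1/4$ for all stopping times $S$, then
$\E e^{|M_t-M_s|}\le(1-4\beta)^{-1}$.

Let $A_r=\log\Psi^n_{s,r}$. By the strong Markov property, \eqref{eq:eI} and
\eqref{eq:eJ}, we have
$\E[|A_t-A_S|\,|\mathcal F_S]\le\delta:=C\theta^{1/4}$. The martingale
$M_r=\E[A_t|\mathcal F_r]$ then satisfies $|M-A|\le\delta$ and
$\E[|M_t-M_S|\,|\mathcal F_S]\le2\delta$. Hence $\E e^{kA_t}\le3$ whenever
$k\delta\le1/16$, for every starting point. For general $\theta$, divide $[s,t]$
into short intervals and use the Markov property.

\emph{Uniform integrability in case (B).} We fix a large $n$ and drop it from
the notation. Let $v(r,\cdot)$ be the density of $Y_r$ under $\widehat\PP_t$. By
the backward versions of (S2), \eqref{eq:p4} and \eqref{eq:eS},
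\[
\dot v+\tfrac12v''=0,\quad v'=2\dot Lv\ \text{ on the boundary},\quad
C^{-1}\le v\le C,\quad\iint(v')^2\le C,
\]
and $v(r,\cdot)\to1$ uniformly as $r\uparrow t$. As in Proposition
\ref{prop:smooth}, $Z_r:=\Psi_{s,r}v(r,Y_r)/v(s,x)$ is a martingale with
$dZ=Z(v'/v)dW$. For $\Q:=Z_t\cdot\PP_{s,x}$, Girsanov's theorem gives
\begin{equation}\label{eq:ZZ}
\E_{s,x}[Z_t\log Z_t]=\frac12\E^\Q\int_s^t(v'/v)^2(r,Y_r)dr .
\end{equation}
Let $\widehat p(r,y;s,\cdot)$ be the density of $Y_s$ under $\widehat\PP_{r,y}$.
Comparing Proposition \ref{prop:smooth} with \eqref{eq:dual}, we see that $Y_r$
has the $\Q$-density $\widehat p(r,y;s,x)v(r,y)/v(s,x)$. By \eqref{eq:p2} this
is at most $C(g_{r-s}(x-y)+z^{-2})$. It is therefore bounded outside a small box
$[s,s+\delta]\times[x-\delta,x+\delta]$. Inside the box, $v'$ is bounded by the
interior estimates for the heat equation. Both bounds are uniform in $n$, and so
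\eqref{eq:ZZ} is bounded in $n$. This gives uniform integrability, and Fatou's
lemma gives the last assertion.
\end{proof}

\section{The representation formula and an application}

We state the results for general $\sigma$. The functionals $\tilde\I$ and
$\tilde\J$ are those of Theorem \ref{th:conv} for the transformed process
\eqref{eq:lamp}, and $W^b$ is the Brownian motion which drives \eqref{eq:Y}.

\begin{theorem}\label{th:main}
Assume \emph{(H)} with $\alpha>3/4$, and define
\begin{equation}\label{eq:Psi}
\Psi_{s,t}:=\frac{\sigma(Y_t)}{\sigma(Y_s)}
\exp\big(\tilde\I_{s,t}(\tilde b)-2\tilde\J_{s,t}(\tilde L)\big).
\end{equation}
Then $\sup_{x\ge L_s}\E^b_{s,x}[\Psi_{s,t}^k]<\infty$ for every $k\ge1$. If $f$
is Lipschitz on $[L_t,\infty)$ and $f(L_t)=0$, then
$P_{s,t}f\in C^1([L_s,\infty))$ and
\[
\partial_xP_{s,t}f(x)=\E^b_{s,x}[f'(Y_t)\Psi_{s,t}],\qquad x\ge L_s .
\]
\end{theorem}

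\begin{proof}
Take $\sigma=1$. The moment bounds follow from Theorem \ref{th:conv} and the
Cauchy-Schwarz inequality. Extend $f$ by zero. Choose $f_n$ with
$f_n(L^n_t)=0$, $f_n'\in C_c^\infty((L^n_t,\infty))$ and $f_n'\to f'$ boundedly.
For $z\ge0$ put
\[
\varphi_n(z):=P^n_{s,t}f_n(L^n_s+z),\qquad
\psi(z):=\E^b_{s,L_s+z}[f'(Y_t)\Psi_{s,t}].
\]
By Proposition \ref{prop:smooth}, Lemma \ref{lem:conv}(ii) and Theorem
\ref{th:conv},
\[
\varphi_n'(z_n)=\E[f_n'(Y^n_t)\Psi^n_{s,t}\K^n_{s,t}]\longrightarrow\psi(z)
\]
for every sequence $z_n\to z$. It follows that $\psi$ is continuous and that
$\varphi_n'\to\psi$ locally uniformly on $[0,\infty)$. By Lemma
\ref{lem:conv}(iii), $\varphi_n(z)\to P_{s,t}f(L_s+z)$. The limit is therefore
of class $C^1$, with derivative $\psi$.
\end{proof}

\begin{remark}
Under the assumptions of \cite{CK1}, $\tilde\J(\tilde L)=0$ and
$\tilde b\in C^1_b$, so $\tilde\I(\tilde b)$ is given by \eqref{eq:IJ}. In the
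original variables,
\begin{align*}
d\tilde\I(\tilde b)&=\Big(b'-\frac{b\sigma'}\sigma-\frac{\sigma\sigma''}2\Big)dr
+\Big(\frac{2b}{\sigma^2}-\frac{\sigma'}\sigma\Big)dB,\\
d\log\sigma(Y)&=\sigma'dW^b+\Big(\frac{b\sigma'}\sigma
+\frac{\sigma\sigma''-(\sigma')^2}2\Big)dr+\frac{\sigma'}\sigma dB .
\end{align*}
Adding the two lines shows that \eqref{eq:Psi} reduces to \eqref{eq:CK}.
\end{remark}

The next formula, in which only the last excursion appears, was found in
\cite{CK1} for smooth coefficients and a fixed boundary. Let $\rho$ be the last
time in $[s,t]$ at which $Y=L$, with $\rho:=s$ if there is none.

\begin{theorem}\label{th:BEL}
Assume \emph{(H)} with $\alpha>3/4$, and let $f$ be bounded and Borel. Then
$P_{s,t}f\in C^1([L_s,\infty))$ and, for $x\ge L_s$,
\[
(t-s)\,\partial_xP_{s,t}f(x)=\E^b_{s,x}\big[f(Y_t)(M_t-M_\rho)\big],\qquad
M_r:=\int_s^r\frac{\Psi_{s,r'}}{\sigma(Y_{r'})}dW^b_{r'} .
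\]
\end{theorem}

\begin{proof}
Take $\sigma=1$. As the limit of $\Psi^n_{s,\cdot}$ in $L^2(dr\,d\PP)$, the
process $\Psi_{s,\cdot}$ has a progressive version. Assume first that
$f\in C_c^\infty((L_t,\infty))$. Let $u(r,y)=P_{r,t}f(y)$ and
$u^n(r,y)=P^n_{r,t}f(y)$. The previous proof shows that $u^n\to u$ and
$(u^n)'\to u'$ pointwise in $D$, with uniform bounds. Apply It\^o's formula to
$u^n$ along a Brownian motion stopped at $L^n$, and pass to the limit using
Lemma \ref{lem:conv}(iii). By the Markov property and the equivalence of
$\PP_{s,x}$ and $\PP^b_{s,x}$, we obtain
\begin{equation}\label{eq:clark}
f(Y_t)1_{(\tau_r>t)}=u(r,Y_r)+\int_r^{t\wedge\tau_r}u'(r',Y_{r'})dW^b_{r'},
\end{equation}
where $\tau_r:=\inf\{r'\ge r:Y_{r'}=L_{r'}\}$.

Let $(t_i)$ be a partition of $[s,t]$. By \eqref{eq:clark} and the It\^o
isometry,
\[
\E^b_{s,x}\Big[f(Y_t)\sum_i1_{(\tau_{t_i}>t)}(M_{t_{i+1}}-M_{t_i})\Big]
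=\E^b_{s,x}\sum_i\int_{t_i}^{t_{i+1}\wedge\tau_{t_i}}u'(r,Y_r)\Psi_{s,r}dr .
\]
The sum on the left equals $M_t-M_{\rho'}$, where $|\rho'-\rho|$ is at most the
mesh. For each $r>s$ we have $Y_r>L_r$ almost surely. Letting the mesh tend to
zero, we find
\[
\E^b_{s,x}[f(Y_t)(M_t-M_\rho)]=\int_s^t\E^b_{s,x}[u'(r,Y_r)\Psi_{s,r}]dr .
\]
By Theorem \ref{th:main} applied to $u(r,\cdot)$, the integrand equals
$u'(s,x)$.

For general $f$, take $f_m\in C_c^\infty((L_t,\infty))$ converging boundedly to
$f$. By \eqref{eq:p1}, $\E^b_{s,x}|f_m-f|^2(Y_t)\to0$ locally uniformly in $x$.
By Doob's inequality, $M_t-M_\rho$ is bounded in $L^2$ uniformly in $x$. Thus
$P_{s,t}f_m\to P_{s,t}f$, and the derivatives converge locally uniformly to the
stated expression.
\end{proof}

\section{Uniqueness of the weight and optimality of the exponent}

To rule out every weight, and not only \eqref{eq:Psi}, we use a definition which
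asks for neither positivity nor regularity in time.

\begin{definition}\label{def:w}
A \emph{derivative weight} is a family of Borel functions $\Psi_{s,t}$ of the
path $(Y_r)_{s\le r\le t}$ such that, for all $s<r<t$ and $x>L_s$:
\begin{itemize}
\item[(i)] $\Psi_{s,t}\in L^1(\PP^b_{s,x})$, and
$\Psi_{s,t}=\Psi_{s,r}\Psi_{r,t}$ holds $\PP^b_{s,x}$-almost surely;
\item[(ii)] if $f'\in C_c((L_t,\infty))$ and $f(L_t)=0$, then
$P_{s,t}f\in C^1((L_s,\infty))$ and
$\partial_xP_{s,t}f(x)=\E^b_{s,x}[f'(Y_t)\Psi_{s,t}]$.
\end{itemize}
It is of \emph{class $L\log L$} if
$\E^b_{s,x}[|\Psi_{s,t}|\log^+|\Psi_{s,t}|]<\infty$ for all such $s,t,x$.
\end{definition}

The limits in probability \eqref{eq:def} have versions which are jointly
measurable in $x$ and the path. Since $x=Y_s$, they are Borel functions of the
path alone. They are additive, by the Markov property and the additivity of
\eqref{eq:IJ}. Hence \eqref{eq:Psi} is a derivative weight when $\alpha>3/4$.

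We need two more lemmas, both proved in the Appendix. They concern the case
$b=0$, $\sigma=1$. For $r<T$ let
\[
u(r,y):=P_{r,T}(\,\cdot-L_T)(y),\qquad v:=u' .
\]
By the mean value property, $u$ is a smooth solution of $\dot u+\frac12u''=0$ in
$D$. By \eqref{eq:dual}, $u(r,y)=\widehat\PP_T(Y_r<y)$. Thus $v(r,\cdot)$ is the
density of $Y_r$ under $\widehat\PP_T$, and Lemma \ref{lem:conv}(i) gives
$C_0^{-1}\le v\le C_0$ for some $C_0$. Fix $\mathsf M>C_0^2$. For
$E\subset(0,T)$ and $\delta>0$ define the sawtooth region
\[
\Gamma(E,\delta):=\big\{(r,y):0<r<T,\ 0<y-L_r<\delta,\
\operatorname{dist}(r,E)<\mathsf M(y-L_r)^2\big\}.
\]

\begin{lemma}\label{lem:saw}
Suppose that $\int_0^Tv'(r,Y_r)^2dr<\infty$ holds $\widehat\PP_T$-almost
everywhere. Then there are compact sets $E\subset(0,T)$, of measure arbitrarily
close to $T$, such that $v'\in L^2(\Gamma(E,\delta))$ for some
$\delta=\delta(E)>0$.
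\end{lemma}

\begin{lemma}\label{lem:trace}
If $E\subset(0,T)$ is compact and $v'\in L^2(\Gamma(E,\delta))$ for some
$\delta>0$, then $\N(L,E)<\infty$.
\end{lemma}

\begin{theorem}\label{th:nec}
Assume \emph{(H)}, and suppose that a derivative weight exists. Then it is
non-negative, and it is unique up to $\PP^b_{s,x}$-null sets for every $x>L_s$.
Moreover, every compact interval $I$ contains compact sets $E$, of measure
arbitrarily close to $|I|$, such that $\N(L,E)<\infty$.
\end{theorem}

\begin{proof}
Since $\mu$ is a bi-Lipschitz $C^1$ map, we may take $\sigma=1$. We may also
take $I=[0,T]$.

\emph{Step 1: the weight is a Radon-Nikodym derivative.} Let
$Q_{s,t}(x,dy):=\E^b_{s,x}[\Psi_{s,t};Y_t\in dy]$. By Definition
\ref{def:w}(ii), this finite measure on $(L_t,\infty)$ is determined by
$P_{s,t}$. By \eqref{eq:dual} it is non-negative, and
\begin{equation}\label{eq:rev}
dx\,Q_{s,t}(x,dy)=dy\,\widehat\PP^b_{t,y}(Y_s\in dx).
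\end{equation}
Let $s=t_0<\dots<t_m=t$. By Definition \ref{def:w}(i) and the Markov property,
the image of $\Psi_{s,t}\cdot\PP^b_{s,x}$ under $(Y_{t_1},\dots,Y_{t_m})$ is
$\prod_iQ_{t_{i-1},t_i}(y_{i-1},dy_i)$, where $y_0=x$. This proves
non-negativity and uniqueness. Applying \eqref{eq:rev} to each factor gives
\begin{equation}\label{eq:RN}
\Psi_{0,T}\cdot\PP^b_0=\widehat\PP^b_T .
\end{equation}
By Girsanov's theorem in each direction of time, it follows that
$\widehat\PP_T\ll\PP_0$. From now on $b=0$.

\emph{Step 2: the forward drift of $\widehat\PP_T$.} For
$\phi\in C_c^\infty(D\cap\{0<r<T\})$ put
\[
\mathcal A\phi:=\dot\phi+\frac12\phi''+\frac{v'}v\phi',\qquad
F(r,y):=\int_{L_r}^y(v\phi)(r,z)dz .
\]
The function $F$ vanishes near the boundary, and
$\dot F+\frac12F''=\int_{L_r}^yv\mathcal A\phi\,dz$. The Markov property and
\eqref{eq:dual} give, for bounded $\psi$ and $s\le r$,
\[
\widehat\E_T[1_{(Y_s<x)}\psi(Y_r)]
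=P_{s,r}\Big(\int_{L_r}^{\cdot}v(r,z)\psi(z)dz\Big)(x).
\]
Dynkin's formula for $F$ and killed Brownian motion therefore reads
\[
\widehat\E_T\Big[1_{(Y_s<x)}\Big(\phi(t,Y_t)-\phi(s,Y_s)
-\int_s^t\mathcal A\phi(r,Y_r)dr\Big)\Big]=0 .
\]
Let $S\subset(L_0,\infty)$ be a bounded Borel set of positive measure. Consider
the probabilities $\Q:=\widehat\PP_T(\cdot\,|Y_0\in S)$ and
$\PP:=\PP_0(\cdot\,|Y_0\in S)$. The Markov property is symmetric in time, so the
last identity shows that $\phi(t,Y_t)-\int_0^t\mathcal A\phi\,dr$ is a
$\Q$-martingale in the forward filtration.

On the other hand $\Q\ll\PP$. By Girsanov's theorem (see \cite{Fo}) there is a
predictable $\vartheta$ such that $\int_0^T\vartheta^2dr<\infty$ $\Q$-almost
surely and $W-\int\vartheta\,dr$ is a $\Q$-Brownian motion. Furthermore,
$\frac12\E^\Q\int_0^T\vartheta^2dr$ is at most the relative entropy of $\Q$ with
respect to $\PP$. Comparing the two decompositions of $\phi(t,Y_t)$ gives
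$(\vartheta-v'/v)\phi'=0$. Let $\phi$ run through a countable family for which
the sets $\{\phi'\ne0\}$ cover $D\cap\{0<r<T\}$. Since $Y_r>L_r$ almost surely
for each $r$, we obtain
\begin{equation}\label{eq:drift}
\vartheta_r=(v'/v)(r,Y_r)\qquad dr\,d\Q\text{-almost everywhere}.
\end{equation}

\emph{Step 3: conclusion.} As $S$ is arbitrary and $v\le C_0$, the hypothesis of
Lemma \ref{lem:saw} holds. That lemma and Lemma \ref{lem:trace} complete the
proof.
\end{proof}

\begin{corollary}\label{cor:ex}
Let $b$ and $\sigma$ satisfy \emph{(H)}.

\emph{(i)} The function $L_t=\sum_{k\ge0}2^{-3k/4}\cos(2^kt)$ is H\"older
continuous of order $3/4$ and admits no derivative weight.

\emph{(ii)} Let the boundary be a fixed realization of a fractional Brownian
motion of Hurst index $\mathsf H\in(1/2,1)$. Almost surely, a derivative weight
exists if $\mathsf H>3/4$ and does not exist if $\mathsf H\le3/4$.
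\end{corollary}

\begin{proof}
Let $I=[0,2\pi]$ and
$\omega(h):=\int_I\min(1,h^{-3/2}|L_{t+h}-L_t|^2)dt$. For $E\subset I$,
\[
\frac1k\int_{e^{-k}}^1\omega(h)\frac{dh}h
\le2|I\setminus E|+\frac{1+\N(L,E)}k .
\]
If a weight exists, Theorem \ref{th:nec} shows that these averages tend to $0$
as $k\to\infty$.

(i) Splitting the series where $2^kh$ is of order one gives
$|L_{t+h}-L_t|\le Ch^{3/4}$. By Parseval's identity, for $h\le1$,
\[
\int_I|L_{t+h}-L_t|^2dt=4\pi\sum_k2^{-3k/2}\sin^2(2^{k-1}h)\ge ch^{3/2}.
\]
Hence $\omega$ is bounded away from zero on $(0,1]$.

(ii) For $\mathsf H>3/4$, apply Theorem \ref{th:main}. For $\mathsf H\le3/4$,
put $N_t^h:=h^{-\mathsf H}(L_{t+h}-L_t)$. Then
$\omega(h)\ge\omega^*(h):=\int_I\min(1,|N^h_t|^2)dt$ for $h\le1$. The variables
$N^h_t$ are standard Gaussian, and their correlation at two distinct times tends
to $0$ with $h$. By dominated convergence, $\omega^*(h)$ converges in $L^2$ to a
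positive constant. So do its averages, almost surely along a subsequence.
\end{proof}

\begin{theorem}\label{th:sob}
Let $b=0$ and $\sigma=1$, and let $L$ be locally H\"older continuous of some
order $\alpha>1/2$. A derivative weight of class $L\log L$ exists if and only if
$L\in H^{3/4}_{\rm loc}(\R)$. In that case it equals $\exp(-2\J_{s,t}(L))$.
\end{theorem}

\begin{proof}
Let $L\in H^{3/4}_{\rm loc}$. The proof of Theorem \ref{th:main} applies on
$\{z>0\}$, with case (B) of Theorem \ref{th:conv} in place of case (A) and with
$\K^n=1$. It shows that $\exp(-2\J_{s,t}(L))$ is a derivative weight of class
$L\log L$.

Conversely, suppose that such a weight exists. Take $T\le1$, so that we may use
the constants of Lemma \ref{lem:dens} for the time horizon $1$. In Step 2 above,
choose $S\subset(L_0,L_0+\sqrt T)$ on which
$\E_{0,x}[\Psi_{0,T}\log^+\Psi_{0,T}]$ is bounded. By \eqref{eq:RN}, $\Q$ has
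finite entropy relative to $\PP$. Hence \eqref{eq:drift} gives
$\E^\Q\int_0^Tv'(r,Y_r)^2dr<\infty$.

The $\Q$-density of $Y_r$ is a constant multiple of
$v(r,y)\widehat\PP_{r,y}(Y_0\in S)$. On the set
$\{T/2<r<T,\ 0<y-L_r<\sqrt T\}$, the lower bound in \eqref{eq:p1} gives
\[
\widehat\PP_{r,y}(Y_0\in S)\ge|S|\,(cT^{-1/2}-CT^{\alpha-1}).
\]
This is positive if $T$ is small in terms of $K$ and $\alpha$. Then $v'$ is
square integrable on that set, and Lemma \ref{lem:trace} yields
$\N(L,[5T/8,7T/8])<\infty$. The origin of time is arbitrary, and so
$L\in H^{3/4}_{\rm loc}$.
\end{proof}

We do not treat boundaries of H\"older order $\alpha\le1/2$, and we prove the
exact criterion of Theorem \ref{th:sob} for Brownian motion only.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:dens}}

Put $\epsilon:=\alpha-1/2\in(0,1/2)$. For $\lambda=t-r$ we have
$|L_t-L_r|\le K\lambda^\alpha\le C\sqrt\lambda$. The mean value theorem gives,
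for $d\ge0$ and $j=1,2$,
\begin{equation}\label{eq:g}
\begin{aligned}
|g^{(j)}_\lambda(d)|&\le C\lambda^{-(j+1)/2}e^{-cd^2/\lambda},\\
|g^{(j)}_\lambda(d+L_t-L_r)-g_\lambda^{(j)}(d)|
&\le C\lambda^{\epsilon-(j+1)/2}e^{-cd^2/\lambda}.
\end{aligned}
\end{equation}
Apply It\^o's formula to $(g_{t-r}*\phi)(Y_r)$, where $\phi$ is a test function.
By (S2) we obtain
\begin{equation}\label{eq:V1}
p(t,y)=g_\theta(y-x)-\int_s^tg'_{t-r}(y-L_r)q(r)dr,\qquad y>L_t .
\end{equation}
The measure $-g'_\lambda(d)d\lambda$ is the law of the Brownian hitting time of
$d$, and it tends to $\delta_0$ as $d\downarrow0$. By \eqref{eq:g} and dominated
convergence, letting $y\downarrow L_t$ gives
\begin{equation}\label{eq:V2}
q(t)=g_\theta(L_t-x)+\int_s^tk(t,r)q(r)dr,\qquad k(t,r):=-g'_{t-r}(L_t-L_r).
\end{equation}
Here $|k(t,r)|\le C(t-r)^{\epsilon-1}$. Since $q$ is integrable, iteration of
\eqref{eq:V2} yields $q(t)\le C\theta^{-1/2}$.

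\emph{Proof of \eqref{eq:p1} and \eqref{eq:p2}.} Replace $y-L_r$ by $d$ in
\eqref{eq:V1}. By \eqref{eq:g}, the error is at most
$C\int_s^t(t-r)^{\epsilon-1}(r-s)^{-1/2}dr=C\theta^{\alpha-1}$. The resulting
term $-\int g'_{t-r}(d)q(r)dr$ is non-negative. It is at most $C\theta^{-1/2}$:
on the second half of $[s,t]$ use $q\le C\theta^{-1/2}$, and on the first half
use $|g'_{t-r}|\le C/\theta$. This proves \eqref{eq:p1}. The bound
$|g'_{t-r}(y-L_r)|\le Cd^{-2}$, which follows from \eqref{eq:g}, proves
\eqref{eq:p2}.

\emph{Proof of \eqref{eq:p3}.} We first show that
\begin{equation}\label{eq:qH}
|q(t)-q(t-\delta)|\le C\theta^{-\alpha}\delta^\epsilon,\qquad0<\delta\le\theta/4 .
\end{equation}
The first term in \eqref{eq:V2} changes by at most
$C(\delta^\alpha\theta^{-1}+\delta\theta^{-3/2})$. In the two integrals, the
range $r\ge t-2\delta$ contributes at most $C\delta^\epsilon\theta^{-1/2}$. For
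$r\le t-2\delta$ we use $|g''_\lambda|\le C\lambda^{-3/2}$ and
$|\partial_\lambda g'_\lambda(w)|\le C|w|\lambda^{-5/2}$ to get
\[
|k(t,r)-k(t-\delta,r)|\le C\delta^\alpha(t-r)^{-3/2}+C\delta(t-r)^{\alpha-5/2}
\le C\delta^\alpha(t-r)^{-3/2}.
\]
Since $\int_s^{t-2\delta}(t-r)^{-3/2}(r-s)^{-1/2}dr\le C(\theta\delta)^{-1/2}$,
this range also contributes at most $C\delta^\epsilon\theta^{-1/2}$. This proves
\eqref{eq:qH}.

Now differentiate \eqref{eq:V1}:
\[
p'(t,y)=g'_\theta(y-x)
-\int_0^\theta g''_\lambda(d+L_t-L_{t-\lambda})q(t-\lambda)d\lambda .
\]
The range $\lambda\ge\theta/4$ contributes at most
$C\theta^{-1}e^{-cd^2/\theta}$. For $\lambda\le\theta/4$, replace the integrand
by $g''_\lambda(d)q(t)=2\partial_\lambda g_\lambda(d)q(t)$. Its integral is
$2g_{\theta/4}(d)q(t)\le C\theta^{-1}e^{-cd^2/\theta}$. By \eqref{eq:g} and
\eqref{eq:qH}, the error is at most
\[
C\theta^{-\alpha}\int_0^\theta\lambda^{\epsilon-3/2}e^{-cd^2/\lambda}d\lambda
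\le C\theta^{-\alpha}d^{2\alpha-2}e^{-cd^2/2\theta}.
\]
Up to a constant, the last expression also dominates
$\theta^{-1}e^{-cd^2/\theta}$. This proves \eqref{eq:p3}.

\emph{Proof of \eqref{eq:p4}.} Integrate \eqref{eq:V1} and \eqref{eq:V2} over
$x>L_s$. The first terms become $\Phi((y-L_s)/\sqrt\theta)$ and
$\Phi((L_t-L_s)/\sqrt\theta)$, where $\Phi$ is the standard normal distribution
function. The second equation gives $\bar q\le C$, and then
$|\bar q(t)-\frac12|\le C\theta^\epsilon$. By \eqref{eq:g}, the first gives
\[
\bar p(t,y)=\Phi(d/\sqrt\theta)-\frac12\int_0^\theta g'_\lambda(d)d\lambda
+O(\theta^\epsilon e^{-cd^2/\theta})=1+O(\theta^\epsilon e^{-cd^2/\theta}).
\]
In particular $\frac12\le\bar p\le2$ for small $\theta$. The Chapman-Kolmogorov
equation then gives $C^{-1}\le\bar p\le C$ for all $\theta\le T$. \qed

\subsection{Proof of Lemma \ref{lem:KV}}

By cutting $G$ off in time and space and using Fatou's lemma, we may assume that
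$G\in C_c^\infty((s,t)\times\R)$. Put
\[
N_r:=\I_{s,r}(G)+\int_s^r\frac{Gp'}p(r',Y_{r'})dr' .
\]
By (S1) there is a smooth solution $U$ of
\[
\dot U+\tfrac12U''=-(Gp)'/p\ \text{ in }D,\qquad
U'=-2G\ \text{ on the boundary},\qquad U(t,\cdot)=0 .
\]
It\^o's formula gives $N_t-N_r=U(r,Y_r)+\int_r^tU'dW$. Hence
$\iint(U')^2p\le\E_{s,x}N_t^2$. Since $N$ is continuous and of finite variation,
\begin{align*}
\E_{s,x}N_t^2&=2\E_{s,x}\int_s^t(N_t-N_r)dN_r=2\E_{s,x}\int_s^tU(r,Y_r)dN_r\\
&=2\iint U(Gp)'+2\int_s^t(UGp)(r,L_r)dr=-2\iint U'Gp .
\end{align*}
The Cauchy-Schwarz inequality now gives $\E_{s,x}N_t^2\le4\iint G^2p$, and the
first bound follows.

The same computation applies with $\bar p$ and $\E_s$. The integrals over $x$
converge because the probability of reaching the support of $G$ has Gaussian
decay in $x$. We obtain $\E_sN_t^2\le4\iint G^2\bar p$. The Cauchy-Schwarz
inequality on $\{Y_s\le L_s+R\}$ gives the second bound. \qed

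\subsection{Proof of Lemma \ref{lem:saw}}

Let $V=(v')^2$. By the interior estimates for the heat equation, $(y-L_r)^2V$ is
bounded when $y-L_r\le1$ and $r$ stays in a compact subset of $(0,T)$. This
property and the definition of $\Gamma$ are invariant under time reversal. After
reversing time, we may therefore assume that $A_t:=\int_0^tV(r,Y_r)dr$ satisfies
$A_T<\infty$, $\PP_0$-almost everywhere.

Start $Y$ at time $0$ with the probability density $e^{-(x-L_0)}$. Let
$m(r,\cdot)$ be the density of $\E[e^{-A_r};Y_r\in\cdot\,]$. It is smooth in
$D\cap\{0<r<T\}$, where it solves $\dot m=\frac12m''-Vm$ in the sense of
distributions. We have $m\le C$ by Lemma \ref{lem:conv}(i), and
\begin{equation}\label{eq:Vm}
\int_0^T\int_{L_r}^\infty Vm\,dy\,dr=\E[1-e^{-A_T}]\le1 .
\end{equation}
The measure $\nu(dr):=\E[e^{-A_r}dB_r]$ has the same null sets as $\E_0[dB_r]$.
It is thus equivalent to Lebesgue measure. By Lebesgue's differentiation
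theorem, for almost every $t\in(0,T)$ there is $\kappa>0$ such that
$\nu([t-\lambda,t])\ge\kappa\lambda$ for all small $\lambda$.

Fix such a $t$; the constants may now depend on it. We claim that $m$ is bounded
away from zero on $\Gamma(\{t\},\delta)$ for small $\delta$. Let $(r,y)$ belong
to this set, and put $d=y-L_r$ and $t_0=t-2\mathsf Md^2$. By \eqref{eq:sk},
$\E_{t_0,x}B_t\le Cd\,e^{-c(x-L_{t_0})^2/d^2}$. The Markov property gives
\[
2\mathsf M\kappa d^2\le\nu([t_0,t])
\le Cd\int_{L_{t_0}}^\infty m(t_0,x)e^{-c(x-L_{t_0})^2/d^2}dx .
\]
Since $m\le C$, there is $\beta\in(0,1/4)$, independent of $d$, such that
\[
\int_Jm(t_0,x)dx\ge\beta d,\qquad J:=L_{t_0}+[2\beta d,d/\beta].
\]
Let $J':=L_{t_0}+[\beta d,2d/\beta]$. We have
$\mathsf Md^2\le r-t_0\le3\mathsf Md^2$, so the oscillation of $L$ on $[t_0,r]$
is $O(d^{2\alpha})=o(d)$. For small $d$ it follows that $y\in J$ and that
$[t_0,r]\times J'$ lies at height at least $\beta d/2$ above the boundary. On
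this rectangle $V\le Cd^{-2}$. By scaling, the Dirichlet heat kernel of $J'$ at
time $r-t_0$ is at least $c/d$ on $J\times J$. Keeping only the paths which stay
in $J'$, we get
\[
m(r,y)\ge e^{-C}\,\frac cd\int_Jm(t_0,x)dx\ge c\beta e^{-C}.
\]
This proves the claim.

The sets
$E_j:=\{t\in[1/j,T-1/j]:m\ge1/j\text{ on }\Gamma(\{t\},1/j)\}$ are compact and
increasing. By the claim, their union has full measure. By \eqref{eq:Vm}, the
integral of $V$ over $\Gamma(E_j,1/j)$ is at most $j$. \qed

\subsection{Proof of Lemma \ref{lem:trace}}

Let $\zeta(r,\cdot)$ be the inverse function of $u(r,\cdot)$. Then
$\zeta(r,0)=L_r$ and
\[
\zeta'=\frac1v\in[C_0^{-1},C_0],\qquad\dot\zeta=\frac{v'}{2v},\qquad
\zeta''=-\frac{v'}{v^3},
\]
where $v$ and $v'$ are evaluated at $(r,\zeta(r,z))$. Since $\mathsf M>C_0^2$,
the functions $\dot\zeta$ and $\zeta''$ are square integrable on
\[
\Omega:=\{(r,z):0<z<z_0,\ \operatorname{dist}(r,E)\le z^2\}
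\]
for a small $z_0>0$. Put $R(t,z):=\int_0^zw|\zeta''(t,w)|dw$. Taylor's formula
gives $|L_t-2\zeta(t,z)+\zeta(t,2z)|\le R(t,2z)$.

Let $t,t+h\in E$ with $0<4\sqrt h<z_0$. We use the last inequality at both times
and average over $z\in[\sqrt h,2\sqrt h]$. With the Cauchy-Schwarz inequality
this gives
\[
|L_{t+h}-L_t|^2\le CR(t,4\sqrt h)^2+CR(t+h,4\sqrt h)^2
+Ch^{1/2}\int_t^{t+h}\int_{\sqrt h}^{4\sqrt h}\dot\zeta^2dz\,dr .
\]
The last domain of integration lies in $\Omega$. Multiply by $h^{-5/2}$ and
integrate over all such $(t,h)$. By Fubini's theorem, the last term contributes
at most
\[
C\int_\Omega\dot\zeta^2\Big(\int_{z^2/16}^{z^2}\frac{dh}h\Big)dz\,dr<\infty .
\]
By Hardy's inequality, each of the first two terms contributes at most
\begin{align*}
C\int_E\int_0^{z_0}\frac{R(t,z)^2}{z^4}dz\,dt
&\le C\int_E\int_0^{z_0}\Big(\frac1z\int_0^z|\zeta''(t,w)|dw\Big)^2dz\,dt\\
&\le C\int_\Omega(\zeta'')^2<\infty .
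\end{align*}
The pairs with $4\sqrt h\ge z_0$ make a finite contribution to $\N(L,E)$, since
$L$ is bounded. \qed

\end{document}
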